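\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\theoremstyle{remark}
\newtheorem{numrmk}{Remark}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\btheta}{\bar{\theta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hol}{Hol}

\title{The Loop Group Gerbe over $G/G$ and the Area of a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrend, Xu and Zhang used the central extension of the loop group of a Lie group $G$ to define an $S^1$-gerbe over the stack $G/G$, and identified its Dixmier-Douady class with the equivariant Cartan class. We give a short proof of their theorem, with no symplectic or Poisson geometry. The main step is one application of the Leibniz rule, which computes the area of a ruled strip.
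\end{abstract}

\renewcommand{\abstractname}{La gerbe du groupe de lacets sur $G/G$ et l'aire d'un ruban}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Behrend, Xu et Zhang qui d\'etermine la classe de Dixmier-Douady de la gerbe sur $G/G$ issue du groupe de lacets. L'\'etape principale est le calcul, par la r\`egle de Leibniz, de l'aire d'un ruban r\'egl\'e.
\end{abstract}

\section{Introduction}

Let $G$ be a connected Lie group, not necessarily compact or simply connected, and let $(\cdot,\cdot)$ be an invariant symmetric bilinear form on its Lie algebra $\g$. For a map $k$ into a Lie group, write $\theta_k=k^{-1}dk$ and $\btheta_k=dk\,k^{-1}$. The conjugation groupoid $G\times G\toto G$, with arrows $(a,x)\colon x\to axa^{-1}$, carries the forms of Alekseev, Malkin and Meinrenken \cite{AMM}:
\begin{equation}\label{eq:AMM}
\Omega=\tfrac1{12}(\theta_x,[\theta_x,\theta_x]),\qquad
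\omega=-\half\big[(\Ad_x\theta_a,\theta_a)+(\theta_a,\theta_x+\btheta_x)\big].
\end{equation}
The main theorem of \cite{BXZ} states that $[\omega+\Omega]$ is the Dixmier-Douady class of the gerbe over $G/G$ defined by the central extension of the loop group $LG$. In particular it is an integer class. The purpose of this Note is to give a short proof (Theorem \ref{thm:main}).

We first recall the setting. For a Lie groupoid $\Gamma\toto M$, let $\Gamma_p$ be the manifold of chains of arrows $m_0\to\dots\to m_p$, and let $\partial_i\colon\Gamma_p\to\Gamma_{p-1}$ omit $m_i$. Put $\partial=\sum(-1)^i\partial_i^*$, and $\delta=(-1)^pd+\partial$ on $\Omega^*(\Gamma_p)$. The cohomology of $\delta$ is the De Rham cohomology of the groupoid. For the conjugation groupoid it is written $H^*_G(G)$. We take $S^1=\rr/\zz$. The proof quotes two general facts (\cite[\S\S2, 4]{BX}, \cite{BX2}), and only for finite dimensional groupoids.
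\begin{itemize}
\item[(A)] A Morita morphism identifies the stacks of two groupoids, and induces isomorphisms in integer and De Rham cohomology.
\item[(B)] An $S^1$-central extension $\pi\colon R\to\Gamma$ defines an $S^1$-gerbe over the stack of $\Gamma$. If $\Theta$ is a connection form on the circle bundle $\pi$ with $\partial\Theta=0$ and $d\Theta=\pi^*F$, then the Dixmier-Douady class in $H^3(\Gamma_\bullet,\zz)$ has De Rham image $[F]$.
\end{itemize}
The sign in (B) is that of \cite{BXZ}; see Remark \ref{rmk:conv}.

The argument outlined in \cite{BXZ} has three parts. A symplectic groupoid $LG\times L\g$ is built from the cotangent bundle of the extended loop group. The form $\omega+\Omega$ is shown to be a cocycle, by a computation omitted there and in \cite{Xu}. Finally the two are compared by an identity of differential forms, stated without proof. Ni and Qi \cite{NQ} recently completed this argument using symplectic reduction. They prove the identity for compact connected $G$, and the theorem for compact simply connected $G$. Infinitesimal versions of the comparison appear in \cite{AMM} and, for all connected $G$, in \cite{AM}. See also \cite{MS} for the non-equivariant class, and \cite{Mein} for a finite dimensional construction when $G$ is compact, simple and simply connected.

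We keep the Morita morphism and the connection form of \cite{BXZ}, and the two-form $\mu$ of \cite{AMM}. The simplification comes from writing the curvature symmetrically in the source and the target, so that neither the Lie bracket nor the loop algebra cocycle appears in it. The curvature, $\omega$ and $\mu$ then become signed areas in a single figure, and the comparison takes one line. No symplectic groupoid has to be constructed, and the cocycle property of $\omega+\Omega$ comes out as a consequence.

\section{Connections on extensions of transformation groupoids}

For Lie algebra valued forms, the pairing and the bracket are combined with the wedge product. Thus, on one-forms, $(\alpha,\beta)$ is \emph{skew}-symmetric, while $[\alpha,\beta]$ and $(\alpha,[\beta,\gamma])$ are symmetric in all their arguments. We use the Maurer-Cartan rules
\begin{equation}\label{eq:MC}
\theta_{kl}=\Ad_l^{-1}\theta_k+\theta_l,\qquad
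d\theta_k=-\half[\theta_k,\theta_k],\qquad
d\btheta_k=\half[\btheta_k,\btheta_k].
\end{equation}

\subsection{General Construction}

Let $\tilde K\to K$ be an $S^1$-central extension of Fr\'echet Lie groups, and let $K$ act on a manifold $M$. The transformation groupoid $R=\tilde K\times M$ is then an $S^1$-central extension $\pi\colon R\to\Gamma$ of $\Gamma=K\times M$. Suppose that $J\colon M\to\tilde{\mathfrak k}^*$ is a smooth map, equivariant for the coadjoint action, and that each $J(m)$ takes the value $1$ on the generator of the central circle. For an arrow $(k,m)$, put $J_0=J(m)$ and $J_1=J(k\cdot m)$. Since $dJ$ vanishes on that generator, it can be paired with elements of $\mathfrak k$.

\begin{prop}\label{prop:conn}
The one-form $\Theta=\la J_0,\theta_{\tilde k}\ra$ is a connection form on $R\to\Gamma$. It satisfies $\partial\Theta=0$ and $d\Theta=\pi^*F$, where
\[
F=\half\big[\la dJ_0,\theta_k\ra+\la dJ_1,\btheta_k\ra\big].
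\]
In particular, $\delta F=0$.
\end{prop}

\begin{proof}
The form $\Theta$ is $S^1$-invariant and equals $1$ on the generator. For composable arrows $(\tilde k,m)$ and $(\tilde l,k\cdot m)$, the product rule and equivariance give
$\la J_0,\theta_{\tilde l\tilde k}\ra=\la J_1,\theta_{\tilde l}\ra+\la J_0,\theta_{\tilde k}\ra$.
This says $\partial\Theta=0$. Equivariance also gives $\Theta=\la J_1,\btheta_{\tilde k}\ra$, so that
\[
d\Theta=\la dJ_0,\theta_k\ra-\half\la J_0,[\theta_{\tilde k},\theta_{\tilde k}]\ra
=\la dJ_1,\btheta_k\ra+\half\la J_1,[\btheta_{\tilde k},\btheta_{\tilde k}]\ra .
\]
In the average of these two expressions the bracket terms cancel, again by equivariance.
\end{proof}

This is the familiar left-right symmetric formula for the differential of the Liouville form of a Lie group.

\subsection{Loop Group Case}

Let $LG=C^\infty(\rr/\zz,G)$ and $L\g=C^\infty(\rr/\zz,\g)$. A prime denotes the derivative in the loop parameter $s$, a subscript denotes evaluation at $s$, and $\int$ stands for $\int_0^1ds$. The exterior derivative $d$ does not act on $s$. The group $LG$ acts on $L\g$ by
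\begin{equation}\label{eq:gauge}
g\cdot A=\Ad_gA+g'g^{-1}.
\end{equation}
Let $\widetilde{L\g}=L\g\oplus\rr$ be the central extension with cocycle $\lambda(X,Y)=\int(X,Y')$.

We say that $\lambda$ satisfies the \emph{integrability condition} if $\widetilde{L\g}$ integrates to an $S^1$-central extension $\widetilde{LG}\to LG$ whose coadjoint action at level one is \eqref{eq:gauge}. The last requirement means that the map $J\colon L\g\to\widetilde{L\g}{}^*$ given by
\[
\la J(A),(X,t)\ra=t+\int(A,X)
\]
is equivariant. This is the extension used in \cite[\S2]{BXZ}; its existence is discussed in Remark \ref{rmk:hyp}.

From now on, $\Gamma=LG\times L\g$ and $R=\widetilde{LG}\times L\g$. We write $(g,A)$ for an arrow of $\Gamma$ and $B=g\cdot A$ for its target. The curvature in Proposition \ref{prop:conn} becomes
\begin{equation}\label{eq:F}
F=\half\int\big[(dA,\theta_g)+(dB,\btheta_g)\big].
\end{equation}

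\section{The class of the gerbe over $G/G$}

\subsection{Holonomy}

For $A\in L\g$, let $h=h(A)\colon\rr\to G$ solve $h'h^{-1}=A$ with $h_0=e$, and put $\Hol(A)=h_1$. Uniqueness of solutions gives $h_{s+1}=h_s\Hol(A)$. For any smooth $g\colon\rr\to G$ we have $(gh)'(gh)^{-1}=g\cdot A$, and therefore
\begin{equation}\label{eq:cov}
g\cdot A=B\quad\Longleftrightarrow\quad g\,h(A)=h(B)\,g_0 .
\end{equation}
The following lemma is standard.

\begin{lem}\label{lem:morita}
The map $\Hol$ has a smooth section near every point of $G$, and $f(g,A)=(g_0,\Hol(A))$ is a Morita morphism from $\Gamma\toto L\g$ to $G\times G\toto G$.
\end{lem}

\begin{proof}
Given $x\in G$, choose smooth paths $\gamma\colon[0,1]\to G$ from $e$ to $x$ and $\varphi\colon[0,1]\to\rr$ from $0$ to $1$, both constant near the ends. For small $Y\in\g$, put $k=\gamma\exp(\varphi Y)$. Then $x\exp Y\mapsto k'k^{-1}$ is a local section.

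By \eqref{eq:cov}, the only solution of $g\cdot A=B$ with $g_0=a$ is $g=h(B)\,a\,h(A)^{-1}$. It depends smoothly on $(B,a,A)$, and it is periodic exactly when $\Hol(B)=a\Hol(A)a^{-1}$. Hence $\Gamma$ is the pullback of the conjugation groupoid along $\Hol$. The case $a=e$, together with the local sections, shows that $\Hol$ is a principal bundle for the group of based loops, so it is a surjective submersion.
\end{proof}

\subsection{The area formula}

Substituting $\theta_{ax}=\Ad_x^{-1}\theta_a+\theta_x$ and using $(\theta_x,\theta_x)=0$, we find that the two-form in \eqref{eq:AMM} factors:
\begin{equation}\label{eq:diag}
(\theta_{ax},\theta_a-\theta_x)
=(\theta_a,\Ad_x\theta_a)-(\theta_a,\btheta_x)+(\theta_x,\theta_a)=2\omega .
\end{equation}
On $\Gamma$, consider the two paths of $\g$-valued one-forms
\[
v=\theta_h,\qquad w=\theta_{gh},\qquad\text{where } h=h(A).
\]
The path $v$ starts at $v_0=0$ and depends only on $A$. Following \cite{AMM}, put
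\[
\mu=\half\int(v,v')\in\Omega^2(L\g).
\]

\begin{prop}\label{prop:area}
We have $f^*\omega=F+\partial\mu$ and $\Hol^*\Omega=d\mu$. That is,
\[
f^*(\omega+\Omega)=F+\delta\mu .
\]
\end{prop}

\begin{proof}
For any family of paths $k$ in $G$, the Maurer-Cartan equation gives
\[
(\theta_k)'=d(k^{-1}k')+[\theta_k,k^{-1}k']=\Ad_k^{-1}d(k'k^{-1}).
\]
From this and the product rule,
\[
v'=\Ad_h^{-1}dA,\qquad w'=\Ad_{gh}^{-1}dB,\qquad
w-v=\Ad_h^{-1}\theta_g=\Ad_{gh}^{-1}\btheta_g .
\]
The product rule applied to \eqref{eq:cov} gives $\theta_{h(B)}=\Ad_{g_0}(w-w_0)$. Since the pairing is invariant, \eqref{eq:F} and $\partial\mu=B^*\mu-A^*\mu$ become
\[
F=\half\int(v'+w',\,w-v),\qquad
\partial\mu=\half\int\big[(w-w_0,w')-(v,v')\big].
\]
By skew-symmetry, the sum of the integrands is
\begin{equation}\label{eq:leibniz}
(v',w)-(w',v)-(w_0,w')=(w,\,w_0-v)' .
\end{equation}
At $s=0$, the form $(w,w_0-v)$ equals $(w_0,w_0)=0$. At $s=1$, since $g_1=g_0$, it equals $(\theta_{ax},\theta_a-\theta_x)$ with $(a,x)=f(g,A)$. Hence $F+\partial\mu=f^*\omega$ by \eqref{eq:diag}.

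The second identity is due to \cite{AMM}. From $dv=-\half[v,v]$ we get $dv'=-[v,v']$, so
\[
d(v,v')=-\half([v,v],v')+(v,[v,v'])=\tfrac16(v,[v,v])' .
\]
Integration gives $d\mu=\tfrac1{12}(v_1,[v_1,v_1])=\Hol^*\Omega$.
\end{proof}

\begin{numrmk}
The skew pairing of one-forms can be regarded as an area element, and this explains \eqref{eq:leibniz}. The curvature $F$ is the area of the strip swept out by the segments $[v_s,w_s]$. The form $f^*\omega=\half(w_1-v_0,w_0-v_1)$ is the area of the quadrilateral $v_0v_1w_1w_0$, written as half the product of its diagonals. The two areas differ by those enclosed between the curves $v$, $w$ and their chords, which are $A^*\mu$ and $B^*\mu$.
\end{numrmk}

\subsection{The Dixmier-Douady class}

\begin{them}[Behrend-Xu-Zhang]\label{thm:main}
Let $G$ be a connected Lie group with an invariant symmetric bilinear form on $\g$, and suppose that $\lambda$ satisfies the integrability condition. Then $\omega+\Omega$ is a $3$-cocycle, and the extension $\widetilde{LG}\times L\g\to LG\times L\g$ defines an $S^1$-gerbe over $G/G$ whose Dixmier-Douady class has image $[\omega+\Omega]$ in $H^3_G(G)$. In particular, $[\omega+\Omega]$ is an integer class.
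\end{them}

\begin{proof}
By Lemma \ref{lem:morita}, $\Gamma$ presents the stack $G/G$. To apply (A) and (B), we restrict to a finite dimensional presentation. Cover $G$ by countably many open sets $U_i$ on which $\Hol$ has sections, and let $\sigma\colon\coprod U_i\to L\g$ be their union. Let $\Gamma'\toto\coprod U_i$ be the pullback of the conjugation groupoid, and $q\colon\Gamma'\to G\times G$ its Morita morphism. By the lemma, $\Gamma'$ is also the pullback of $\Gamma$ along $\sigma$. This gives an equivalence $j\colon\Gamma'\to\Gamma$ with $f\circ j=q$, and the finite dimensional extension $j^*R$ presents the same gerbe as $R$.

Proposition \ref{prop:area} gives
\[
q^*(\omega+\Omega)=j^*F+\delta(\sigma^*\mu).
\]
The right side is a cocycle. Since $q$ is a surjective submersion in each simplicial degree, $q^*$ is injective on forms, so $\omega+\Omega$ is a cocycle. By (B), applied to the pullback of $\Theta$, the Dixmier-Douady class of $j^*R$ has image $[j^*F]=q^*[\omega+\Omega]$. The theorem follows from (A).
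\end{proof}

\begin{cor}
Let $G$ be compact, simple and simply connected, with the basic form, normalized so that $[\Omega]$ generates $H^3(G,\zz)\cong\zz$. Then the Dixmier-Douady class generates $H^3_G(G,\zz)$.
\end{cor}

\begin{proof}
The integrability condition holds by \cite[\S\S4.3, 4.4]{PS}. Since $G$ is $2$-connected and $BG$ is $3$-connected, the Serre spectral sequence shows that $H^3_G(G,\zz)\to H^3(G,\zz)$ is injective. By the theorem, this map sends the Dixmier-Douady class to the generator $[\Omega]$.
\end{proof}

We end by comparing our hypotheses and conventions with those of \cite{BXZ}.

\begin{numrmk}\label{rmk:hyp}
In \cite{BXZ} the integrability condition is phrased as integrality of the left invariant two-form $\omega_{LG}$ determined by $\lambda$. It is then taken to provide an extension $\widetilde{LG}$ with coadjoint action \eqref{eq:gauge}, which is what we have assumed.
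\begin{enumerate}
\item For simply connected $G$, integrality does provide this. The group $LG$ is then connected and simply connected, and on such a group a Lie algebra cocycle with integer periods integrates to an $S^1$-central extension \cite{Neeb,PS}.

The equivariance of $J$ is automatic when $G$ is simply connected or $\g=[\g,\g]$. Indeed, the defect
$c(g)=J(g\cdot A)\circ\Ad_{\tilde g}-J(A)$
is a linear form on $L\g$ independent of $A$, and $c(gk)=c(g)\circ\Ad_k+c(k)$. Its derivative at the identity in the direction $Y$ is $X\mapsto\int(Y',X)+\lambda(Y,X)=0$. So $c$ is locally constant, and vanishes on the identity component. Varying $k$ in that component shows that every $c(g)$ vanishes on $[L\g,L\g]$.

\item For general $G$, integrality of $\omega_{LG}$ alone does not imply the conclusion of the theorem, so the condition has to be read as we have stated it. Take $G=\rr/\zz$ and $(X,Y)=\kappa XY$ with $\kappa\notin\zz$. Then $LG\cong\zz\times S^1\times V$, where $V$ is the space of loops in $\rr$ of mean zero. The form $\omega_{LG}$ comes from a constant form on $V$, so it is exact. But the torus $G\times G$ is a $3$-cycle of the conjugation groupoid, because source and target coincide. On it, $\omega=-\kappa\,da\wedge dx$ has period $\pm\kappa$.

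\item Connectedness of $G$ is implicit in \cite{BXZ}, since $\Hol$ takes values in the identity component $G^0$. For disconnected $G$ with an $\Ad$-invariant form, $\Gamma$ presents $G^0/G$, and our proof applies unchanged to that stack. Non-degeneracy of the form, which is assumed in \cite{BXZ}, is not needed.
\end{enumerate}
\end{numrmk}

\begin{numrmk}\label{rmk:conv}
We give length one to both the parameter circle and the central circle, which removes the factors of $2\pi$. Holonomy is defined by $h'h^{-1}=A$, the ordering compatible with \eqref{eq:gauge}. The sign of $\delta\mu$ in Proposition \ref{prop:area} is opposite to the one printed in \cite{BXZ}; it is forced by $d\mu=\Hol^*\Omega$. Finally, \cite{BX} represents the Dixmier-Douady class by $\delta\Theta=-d\Theta$, whereas \cite{BXZ} and (B) use $d\Theta$. Reversing the orientation of the central circle exchanges the two conventions.
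\end{numrmk}

\end{document}
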